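\documentclass{amsart}
\usepackage{amssymb,enumerate,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sol}{\operatorname{Sol}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Torsion in the Matching Complexes of Square Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Goyal, Shukla and Singh that the matching complex of every rectangular grid is homotopy equivalent to a wedge of spheres. For all sufficiently large $m$ and $n$, the homology for the $m\times n$ grid has direct summands $\Z/3$, and their number is exponential in $mn$. We interpret part of the homology of a matching complex through rules of motion for tokens. We then design a planar token system whose closed motions force torsion. Finally, we transfer the $3$-torsion summands of any planar graph to all large grids, cylinders and tori.
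\end{abstract}


\maketitle

\section{Introduction and background}\label{Sec_intro}

A \textit{matching} of a finite graph $G$ is a set of pairwise disjoint edges. The matchings are the faces of a simplicial complex $M(G)$, the \textit{matching complex} of $G$. We write matchings as exterior products of edges. They form a basis of the chain complex $C(G)$, in which
\[
\partial(e_1e_2\cdots e_k)=\sum_{j=1}^k(-1)^{j-1}e_1\cdots e_{j-1}e_{j+1}\cdots e_k .
\]
We grade by the number of edges, so that $H_k(G):=H_k(C(G))=\widetilde H_{k-1}(M(G);\Z)$. A \textit{cherry} is a path on three vertices. The difference of its two edges is a cycle of $C(G)$, which we also call a cherry.

For complete graphs, torsion was discovered by Bouc \cite{Bouc}. See also \cite{Jonsson_exact,SW} for the following formulation.

\begin{theorem}[Bouc 1992]\label{Bouc_THM}
For $k\geq2$ we have $H_k(K_{3k+1})\cong\Z/3$. The product of any $k$ vertex-disjoint cherries is a generator.
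\end{theorem}

The planar families studied so far behave differently. One obtains a wedge of spheres, possibly an empty wedge, for paths and cycles \cite{Kozlov}, for forests \cite{MT}, and for all outerplanar graphs \cite{BJV}.

Let $\Gamma_{m,n}$ be the grid graph with $m$ rows and $n$ columns. Jonsson \cite{Jonsson_grids} bounded the connectivity of $M(\Gamma_{m,n})$. Braun and Hough \cite{BH} investigated the case of two rows, and Matsushita \cite{Matsushita} proved that $M(\Gamma_{2,n})$ is a wedge of spheres. Goyal, Shukla and Singh \cite{GSS} studied three rows and proposed the general statement.

\begin{conjecture}[Goyal, Shukla, Singh 2021]\label{GSS_conj}
For all $m$ and $n$, the complex $M(\Gamma_{m,n})$ is homotopy equivalent to a wedge of spheres.
\end{conjecture}

A wedge of spheres has torsion-free homology. Our main result therefore shows that Conjecture~\ref{GSS_conj} fails for every large grid.

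\begin{theorem}\label{Main_THM}
There are constants $N$ and $c>0$ such that, for all $m,n\geq N$, the group $H_*(\Gamma_{m,n})$ has a direct summand $(\Z/3)^r$ with $r\geq 2^{cmn}$. The same is true for the cylindrical and the toroidal $m\times n$ grids.
\end{theorem}

Most of the work goes into the next theorem. We know of no earlier planar example with torsion.

\begin{theorem}\label{Planar_THM}
There is a planar graph $G$ such that $H_*(G)$ has a direct summand $\Z/3$.
\end{theorem}

Section~\ref{Sec_Local} computes the chain complexes of a few small pieces of a graph. In Section~\ref{Sec_Motion} these pieces become tokens, and we express a homology group in terms of their closed motions. Section~\ref{Sec_Formulas} encodes the motion that we want in a planar Boolean formula. Section~\ref{Sec_System} realizes this formula by tokens and proves Theorem~\ref{Planar_THM}. We pass to grids and prove Theorem~\ref{Main_THM} in Section~\ref{Sec_Grids}. Some remaining questions are collected in Section~\ref{Sec_Outlook}.

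\section{Local reductions of the chain complex}\label{Sec_Local}

Let $S$ be a finite set of \textit{terminals}. An \textit{$S$-complex} is a chain complex, over $\Z$ or $\F_3$, with a finite basis in which every element has a \textit{support} contained in $S$. We require that for each $U\subseteq S$ the basis elements supported in $U$ span a subcomplex $A_U$. Maps must preserve these subcomplexes. A map is an \textit{equivalence} if it induces an isomorphism on the homology of every $A_U$. We ignore overall shifts of degree.

The \textit{product} $A\cdot B$ is the subcomplex of $A\otimes B$ spanned by the pairs with disjoint supports. If we filter $(A\cdot B)_U$ by the degree in $B$, the quotients are direct sums of complexes $A_{U'}$. Hence products preserve equivalences. They also preserve direct sums.

For a graph, the support of a matching is the set of terminals that it covers. If $G$ is a union of edge-disjoint subgraphs that meet only in terminals, then $C(G)$ is the product of their complexes.

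Suppose that a basis element $\mu'$ occurs in $\partial\mu$ with coefficient $\pm1$ and has the same support as $\mu$. Then taking the quotient by $\mu$ and $\partial\mu$ is an equivalence. We say that we \textit{cancel} $\mu$ against $\mu'$.

\subsection*{Stars}
Let $K$ be a star whose vertices are terminals. Let $T(K)$ be its cellular chain complex, where each cell is supported on its own vertices. Take two new adjacent vertices $p$ and $p'$. Join $p$ to the leaves of $K$, and join $p'$ to the center of $K$. Call the resulting tree $G_K$. After we cancel the edge $pp'$ against the empty matching, one generator remains for each vertex and each edge of $K$. This gives our first reduction.

\begin{lemma}\label{Star_lemma}
The complex $C(G_K)$ is equivalent to $T(K)$.
\end{lemma}

To \textit{split} a vertex $v$ of $G$, replace it by two vertices $v'$ and $v''$ joined by a new path of length three, and distribute the edges at $v$ between $v'$ and $v''$. Call the new graph $G'$. We apply Lemma~\ref{Star_lemma} to the new path, with $K$ a single edge. Then $C(G')$ is equivalent to a complex with generators $[v']\mu$, $[v'']\mu$ and $[v'v'']\mu$, where $\mu$ avoids the vertices in the bracket.

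Send generators of the first two kinds to $\mu$, and those of the third kind to zero. Up to sign, this is a chain map onto $C(G)$. Its kernel is spanned by $[v'v'']\mu$ and $([v']-[v''])\mu$, where $\mu$ avoids $v$. The kernel is acyclic, and we obtain the following.

\begin{lemma}\label{Split_lemma}
Splitting a vertex does not change $H_*(G)$, apart from a shift of degree. In particular, we may insert three vertices into an edge, or attach a pendant path of length three.
\end{lemma}

This is the counterpart for matchings of Csorba's subdivision rule for independence complexes \cite{Csorba}.

\subsection*{Twisted triangles}
Put
\[
\Lambda:=\Z[\omega]/(\omega^2+\omega+1),\qquad \theta:=-\omega .
\]
Let $K$ be a triangle on terminals $u_1,u_2,w$, with the directed edge $u_1\to u_2$ \textit{marked}. We define $T(K)$ to be the free $\Lambda$-module on the three vertices and the three edges of $K$, where the edges have the boundaries
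\begin{equation}\label{Twisted}
[w]-[u_1],\qquad [w]-[u_2],\qquad [u_2]-\theta[u_1].
\end{equation}

To build $G_K$, we start from a graph on vertices $v_i,u_i$, where $i\in\Z/3$, with edges
\[
f_i=\{v_{i+1},v_{i+2}\},\qquad \alpha_i=\{u_i,v_{i+1}\},\qquad \beta_i=\{u_i,v_{i+2}\}.
\]
We then add a new vertex $y$ and the edges $\eta=\{u_0,y\}$ and $\xi=\{y,w\}$. The graph $G_K$ is planar, with $u_1,u_2,w$ on its outer face.

First we leave out $\eta$ and $\xi$, and treat $u_0,u_1,u_2$ as terminals. The matchings with at least two edges are
\[
\alpha_if_{i+1},\quad \beta_if_{i+2},\quad \alpha_i\alpha_{i+1},\quad \beta_i\beta_{i+1},\quad \alpha_i\beta_{i+1},\quad \alpha_0\alpha_1\alpha_2,\quad \beta_0\beta_1\beta_2 .
\]
Cancel the first two families against $\alpha_i$ and $\beta_i$. In the quotient we have $\alpha_i=f_{i+1}$ and $\beta_i=f_{i+2}$. The elements $\alpha_i\beta_{i+1}-\alpha_i\alpha_{i+1}-\beta_i\beta_{i+1}$ are now cycles, and they split off as direct summands. Up to equivalence, we may also replace the span of the empty matching and the $f_i$ by
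\[
V=\{n_0f_0+n_1f_1+n_2f_2:\ n_0+n_1+n_2=0\}.
\]
Let $\omega$ act on $V$ by $f_i\mapsto f_{i+1}$, so that $V=\Lambda v$ with $v=f_0-f_2$. We identify the other remaining lattices of rank two with $\Lambda$ by setting
\[
e_i=\alpha_{i+1}\alpha_{i+2},\quad \omega e_i=\beta_{i+1}\beta_{i+2},\qquad t=\alpha_0\alpha_1\alpha_2,\quad \omega t=\beta_0\beta_1\beta_2 .
\]
The differential is then $\Lambda$-linear, with
\[
\partial e_i=\omega^iv,\qquad \partial t=e_0+e_1+e_2 .
\]

Now we take the product with the path $\eta,\xi$, and stop treating $u_0$ as a terminal. Working over $\Lambda$, cancel $v\eta$ against $v$, and then $e_0\eta$ against $e_0$. Finally, cancel $t\xi$ against $e_0\xi$. In the lower degree we are left with
\[
[u_1]:=-\omega e_2,\qquad [u_2]:=-\omega^2e_1,\qquad [w]:=v\xi .
\]
In the upper degree we are left with $\omega e_2\xi$, $\omega^2e_1\xi$ and $-\omega^2t$. Their supports are the three edges of $K$, and their boundaries are exactly \eqref{Twisted}. Thus we have proved:

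\begin{lemma}\label{Triangle_lemma}
For a marked triangle $K$, the complex $T(K)$ is, up to equivalence, a direct summand of $C(G_K)$.
\end{lemma}

\section{Rules of motion for tokens}\label{Sec_Motion}

A \textit{token system} consists of finitely many \textit{sites} and finitely many labelled \textit{tokens}, with exactly one more site than tokens. Each token has a \textit{track}, which is a graph on some of the sites. Three tokens $T_1,T_2,T_3$ have marked triangles as their tracks. All other tracks are stars.

An \textit{arrangement} puts each token on a site of its track, with no two tokens on the same site. The unoccupied site is the \textit{vacancy}. A \textit{move} slides one token along an edge of its track into the vacancy. We will use one restriction constantly: a token on a leaf of its star can move only to the center.

The \textit{winding vector} of a closed sequence of moves is $(n_1,n_2,n_3)$, where $n_i$ is the signed number of times that $T_i$ traverses its marked edge. For a fixed initial arrangement these vectors form a subgroup $L$ of $\Z^3$.

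We call the system \textit{planar} if the bipartite graph that joins each token to the sites of its track is planar. In that case, replacing every token by its graph $G_K$ gives a planar graph $G$.

By Lemmas~\ref{Star_lemma} and \ref{Triangle_lemma}, the homology of the product of all the $T(K)$ is a direct summand of $H_*(G)$. This product is free over $A=\Lambda\otimes\Lambda\otimes\Lambda$. Since there is only one vacancy, it occupies two degrees, with bases given by the arrangements and the moves. Write $\omega_i$ and $\theta_i$ for $\omega$ and $\theta$ in the $i$-th factor of $A$. By \eqref{Twisted}, the connected component of the initial arrangement contributes the direct summand
\begin{equation}\label{Coinvariants}
A\big/\big(\theta_1^{n_1}\theta_2^{n_2}\theta_3^{n_3}-1:\ (n_1,n_2,n_3)\in L\big).
\end{equation}

Suppose that $L=\Z\,(2,-1,-1)$. The relation in \eqref{Coinvariants} becomes $\omega_3=(\omega_1\omega_2)^{-1}$. So \eqref{Coinvariants} is the quotient of $\Lambda\otimes\Lambda$ by
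\[
1+\omega_1\omega_2+\omega_1^2\omega_2^2=-(\omega_2-\omega_1)^2 .
\]
With $\delta=\omega_2-\omega_1$ we have $\Lambda\otimes\Lambda=\Lambda[\delta]/(\delta^2+(2\omega+1)\delta)$. Its quotient by $\delta^2$ is
\[
\Lambda\oplus\Lambda/(2\omega+1)\cong\Z^2\oplus\Z/3 .
\]
This reduces Theorem~\ref{Planar_THM} to a question about motion.

\begin{theorem}\label{Motion_THM}
If some planar token system has an arrangement with $L=\Z\,(2,-1,-1)$, then Theorem~\ref{Planar_THM} holds.
\end{theorem}

\section{A planar formula with prescribed closed walks}\label{Sec_Formulas}

Let $\Phi$ be a Boolean formula in conjunctive normal form, with no variable repeated within a clause. Assume that four of its variables are named $b,d_1,d_2,d_3$. We define a weighted multigraph $\Sol(\Phi)$ on the solutions of $\Phi$ as follows.
\begin{enumerate}[\itshape i.]
\item Two solutions that differ only in one variable other than $b$ are joined by an edge of weight $0$.
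\item Two solutions that differ only in $b$ are joined by one edge for each $i$ with $d_i=1$. In the direction from $b=0$ to $b=1$, its weight is the $i$-th unit vector of $\Z^3$. In the other direction the weight is the negative of this.
\end{enumerate}
When $\Sol(\Phi)$ is connected, $L(\Phi)$ denotes the group of weights of its closed walks.

Table~\ref{Table_cycle} lists sixteen assignments of six variables. A row with an arrow stands for two consecutive assignments. In the given order they form an induced cycle of the six-dimensional cube. Let $\Phi_0$ have one clause excluding each of the other assignments. Then $\Sol(\Phi_0)$ is this cycle, and
\begin{equation}\label{L0}
L(\Phi_0)=\Z\,(2,-1,-1).
\end{equation}

\begin{table}[htp]\caption{The solutions of $\Phi_0$. The left half is read first.}\label{Table_cycle}
\[
\begin{array}{ccc|ccc}
d_1d_2d_3& a_1a_2& b& d_1d_2d_3& a_1a_2& b\\ \hline
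100&10&0\to1&100&01&0\to1\\
110&10&1&101&01&1\\
010&10&1&001&01&1\\
010&11&1\to0&001&00&1\to0\\
010&01&0&001&10&0\\
110&01&0&101&10&0
\end{array}
\]
\end{table}

We now make the formula planar, in the tradition of Lichtenstein \cite{Lichtenstein}. The following notion is a variant of one in \cite{GKMP}. A formula $\Phi'$ with additional variables is a \textit{faithful extension} of $\Phi$ if
\begin{enumerate}[\itshape i.]
\item every solution of $\Phi'$ restricts to a solution of $\Phi$,
\item the extensions of each solution of $\Phi$ form a non-empty connected set, and
\item any two adjacent solutions of $\Phi$ have extensions that agree on the new variables.
\end{enumerate}
Closed walks then project and lift with the same weight. So a faithful extension preserves both connectedness and the group $L$.

The incidence graph of a formula has an \textit{ordinary edge} for each occurrence of a literal $\lambda$ in a clause $C$. The edge is positive or negative according to the sign of $\lambda$. To \textit{subdivide} it, replace $\lambda$ in $C$ by a new variable $y$, and add the clause $\lambda\vee\neg y$. This is a faithful extension. For the third condition, give $y$ the smaller of the two values of $\lambda$.

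We also add three \textit{special edges} $o_i$, joining $b$ to $d_i$. We regard $o_i$ as a positive occurrence of $d_i$ that belongs to no clause. A drawing is \textit{separated} if, around each variable, the positive edges form one block and the negative edges form another. At $b$ we require the cyclic order to be: positive block, $o_1,o_2,o_3$, negative block.

Start with a separated drawing for $\Phi_0$ in which only ordinary edges cross. After subdivisions, each edge has at most one crossing, and crossing edges have no common endpoint.

Suppose that occurrences of $\lambda$ and $\mu$ cross. Subdivide them with new variables $\lambda'$ and $\mu'$. Then introduce four more variables $p,q,r,w$, and replace the clauses $\lambda\vee\neg\lambda'$ and $\mu\vee\neg\mu'$ by
\begin{gather}
\label{Octagon}
\begin{gathered}
\lambda\vee\neg p,\qquad \neg p\vee\neg\mu',\qquad \neg\mu'\vee q,\qquad q\vee\neg\lambda',\\
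\neg\lambda'\vee\neg r,\qquad \neg r\vee\mu,\qquad \mu\vee\neg w,\qquad \neg w\vee\lambda,
\end{gathered}\\
\label{Center}
\neg q\vee p\vee r\vee w .
\end{gather}
The clauses \eqref{Octagon} form a ring through $\lambda,p,\mu',q,\lambda',r,\mu,w$, and \eqref{Center} is drawn inside it. This removes the crossing. The drawing stays separated, because every new variable has degree three, and each of the two old variables receives two adjacent edges of its former sign.

We check faithfulness. If $\lambda'=1$, then $q=1$ and $r=0$, so $p$ or $w$ is true, and hence $\lambda=1$. Likewise $\mu'=1$ implies $\mu=1$. Conversely, a solution of the subdivided formula has the following standard extension:
\[
\begin{array}{c|cccc}
(\lambda',\mu')&(0,0)&(1,0)&(0,1)&(1,1)\\ \hline
\text{true variables among }p,q,r,w&\text{none}&p,q&r,q&w,q
\end{array}
\]
Every extension is connected to the standard one. In the first case, turn off $q$ and then the rest. In the second, turn on $p$ and then turn off $w$. The third case is symmetric, and in the fourth the extension is unique. If two adjacent solutions differ in $\lambda'$ or $\mu'$, the standard values for the larger one work for both. Otherwise their standard values coincide.

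We remove all crossings in this way. Finally, we subdivide every ordinary edge four times, so that it becomes a \textit{wire} through four new variables $y_1,y_2,y_3,y_4$. Together with \eqref{L0}, this yields:

\begin{theorem}\label{Formula_THM}
There is a formula $\Phi$ with a separated plane drawing, whose ordinary edges are grouped into wires, such that $\Sol(\Phi)$ is connected and $L(\Phi)=\Z\,(2,-1,-1)$.
\end{theorem}

\section{A planar token system and the proof of Theorem~\ref{Planar_THM}}\label{Sec_System}

The simulation of Boolean constraints by sliding pieces is due to Hearn and Demaine \cite{HD}. Simulations with a single vacancy appear in the work on Subway Shuffle and Rush Hour; see \cite{Brunner}. We need control over all closed sequences of moves, and so we give a construction of our own.

\subsection*{Orientations}
Fix $\Phi$ and its drawing as in Theorem~\ref{Formula_THM}. At each variable there are two gaps between the positive and negative blocks. We call one gap the \textit{tail} and the other the \textit{head}. The \textit{tail side} of an occurrence is the side of its edge that we meet first when we go through its block from tail to head. We make the following choices, and choose arbitrarily elsewhere.
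\begin{enumerate}[\itshape i.]
\item The head of $b$ contains the special edges.
\item The tail side of $o_i$, which is determined at $d_i$, is the side met first in the order $o_1,o_2,o_3$ around $b$.
\item In each wire, the tails of $y_1,y_2$ lie on one side, and those of $y_3,y_4$ on the other.
\end{enumerate}
The clause between $y_1$ and $y_2$, and the clause between $y_3$ and $y_4$, are called \textit{passages}. Both edges of a passage have the same face on their tail side. This face is its \textit{entrance}, and the face on the other side is its \textit{exit}. Every wire has a passage in each direction. The special edges form a tree, so any face can be reached from any other through passages.

\subsection*{Sites and tokens}
The sites are the vertices of the following directed graph $D$.
\begin{enumerate}[\itshape i.]
\item Each edge $o$, ordinary or special, has vertices $\sigma_o,h_o,g_o,c_o$ and arcs
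\[
\sigma_o\to h_o,\qquad \sigma_o\to g_o\to c_o .
\]
\item Each variable $x$ has a vertex $\sigma_x$ and two directed paths $R_x^0,R_x^1$ starting there. The path $R_x^\epsilon$ visits, from tail to head, the vertices $h_o$ of those occurrences of $x$ that are false when $x=\epsilon$. It ends at a new vertex $\ell_x^\epsilon$.
\item Each variable $x\ne b$ has a vertex $c_x$. The variable $b$ has vertices $c_b^0,c_b^1$ and $z_1,\dots,z_4$, with arcs $z_i\to c_{o_i}$ for $i=1,2,3$. We put $z_0=\ell_b^0$ and $z_5=\ell_b^1$.
\item There is an arc $c_o\to c_{o'}$ for any two distinct edges $o,o'$ at the same clause.
\item Each face has a vertex. It sends arcs to every $g_o$ whose tail side is that face, and to every $c_x$ or $c_b^\epsilon$ that lies in the face. The two vertices $c_o$ of a passage send arcs to the vertex of its exit.
\item One more vertex $s$ sends an arc to the vertex of some face.
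\end{enumerate}

We draw $R_x^0$ and $R_x^1$ around a small disc at $x$, from the tail to the head, and put $c_x$ just outside the head. At $b$, the vertices $z_0,\dots,z_5$ lie in order across the head, with $c_b^0$ outside it before $o_1$, and $c_b^1$ outside it after $o_3$. The vertices $h_o,\sigma_o,g_o,c_o$ lie in this order along the tail side of $o$. For an ordinary edge, $c_o$ lies in a small disc at its clause.

The arcs in \textit{iv}, \textit{v} and \textit{vi} may cross each other inside the clause discs and the faces. Every such crossing becomes a new vertex of $D$. This freedom lets us make the incoming arcs consecutive at each vertex. The only arcs that enter a clause disc are its arcs $g_o\to c_o$.

The tokens are as follows.
\begin{enumerate}[\itshape i.]
\item Every vertex $v$ with an incoming arc has a token $\kappa_v$. Its center is $v$, and its leaves are the in-neighbors of $v$.
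\item Each edge $o$ has a token $\tau_o$ with center $c_o$ and leaves $h_o,g_o$. Each variable $x\neq b$ has a token $\tau_x$ with center $c_x$ and leaves $\ell_x^0,\ell_x^1$.
\item The token $U_0$ has center $z_1$ and leaves $z_0,c_b^0$. The token $U_1$ has center $z_4$ and leaves $z_5,c_b^1$.
\item For $i=1,2,3$, the track of $T_i$ is the triangle on $z_i,z_{i+1},c_{o_i}$, with marked edge $z_i\to c_{o_i}$.
\end{enumerate}
The vertices with no incoming arc are the $\sigma_o$, the $\sigma_x$, the vertices $z_1,\dots,z_4$, and $s$. It follows that there is one more site than tokens.

The system is planar. We draw $\tau_o$ on the side of $o$ opposite to its tail side, and $\tau_x$ at the head of $x$. The tokens $U_0,T_1,T_2,T_3,U_1$ go between consecutive vertices $z_j$. Our choice of the tail side of $o_i$ gives the cyclic order $g_{o_i},z_i,T_i,\tau_{o_i}$ around $c_{o_i}$, so no crossing arises there. The incoming arcs are still consecutive at every vertex $v$. We can therefore pull them off $v$ onto a new adjacent node $\kappa_v$, which produces the required bipartite graph.

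\subsection*{Settled arrangements}
We call $\kappa_v$ \textit{idle} if it sits on $v$. A directed path $v_0\to\dots\to v_k$ is \textit{laid} if $\kappa_{v_j}$ sits on $v_{j-1}$ for $1\le j\le k$. Suppose that the vacancy is at the end of a laid path. Then a move of a token $\kappa_v$ either retracts the path by one step, or extends it to an out-neighbor whose token is idle.

An arrangement is \textit{settled} if it has the following form.
\begin{enumerate}[(a)]
\item For each edge $o$, one of $\sigma_o\to h_o$ and $\sigma_o\to g_o$ is laid, and $\tau_o$ sits at its end. We say that $o$ is \textit{on} or \textit{off}, respectively.
\item For each variable $x$, one path $R_x^\epsilon$ is laid, and we say that $x=\epsilon$. If $x\neq b$, then $\tau_x$ sits on $\ell_x^\epsilon$.
\item The tokens $U_0,T_1,T_2,T_3,U_1$ sit on $z_1,\dots,z_5$ if $b=1$, and on $z_0,\dots,z_4$ if $b=0$. In the second case $T_i$ may instead be \textit{parked}: it sits on $c_{o_i}$, and $\kappa_{c_{o_i}}$ sits on $z_i$.
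\item A path from $s$, the \textit{trail}, is laid and ends at the vacancy. All remaining tokens $\kappa_v$ are idle.
\end{enumerate}
If $o$ is on, then the laid path of its variable avoids $h_o$, and so its literal is true. A settled arrangement is \textit{valid} if every clause has an edge that is on. The values of the variables then satisfy $\Phi$.

For a solution $\mathbf a$, let $X(\mathbf a)$ be the valid arrangement with these values in which all occurrences of true literals are on, no token is parked, and the trail consists of $s$ alone. We take one such arrangement as the initial one, and we prove that $L=L(\Phi)$.

\subsection*{The inclusion $L\subseteq L(\Phi)$}
From a settled arrangement, a move either changes the length of the trail or \textit{lifts} one of $\tau_x,\tau_o,U_\epsilon,T_i$ onto the end of the trail. The trail is then frozen until the lifted token leaves it. We examine what can happen in the meantime.

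\textit{Case 1: $\tau_x$ is lifted.} The laid path of $x$ can retract as far as $\sigma_x$ and can extend along either $R_x^\epsilon$. When the vacancy is at a vertex $h_o$, the token $\tau_o$ is on the other leaf $g_o$ and cannot move. The token $\tau_x$ can come down only when one of the two paths is fully laid. So we return to a settled arrangement in which at most $x$ has changed.

\textit{Case 2: $\tau_o$ is lifted, and the variable $x$ of $o$ is not $b$.} The path from $\sigma_o$ can retract, and can extend to $g_o$ or $h_o$ if the corresponding token is idle. It cannot continue from $g_o$, because $\kappa_{c_o}$ is not idle. It may continue from $h_o$ along the unlaid path of $x$, but this is a dead end, because $\tau_x$ is on the other leaf. So we return to a settled arrangement in which at most the state of $o$ has changed.

The remaining cases involve the cycle $Z$ formed by $R_b^0$, $R_b^1$ and $z_0,\dots,z_5$. We first describe how the vacancy crosses between $z_i$ and $z_{i+1}$ when $\kappa:=\kappa_{c_{o_i}}$ is not on $g_{o_i}$.

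If the vacancy arrives at $z_i$ with $T_i$ on $z_{i+1}$, then $T_i$ can slide to $z_i$. Alternatively, $\kappa$ can move to $z_i$, after which $T_i$ can park. Both motions are reversible. Halfway through the second one, the vacancy is at $c_{o_i}$, and $\tau_{o_i}$ can be lifted. By the argument of Case~2, this changes at most the state of $o_i$. Throughout, if $T_i$ is on one end of its marked edge, then $\kappa$ is on the other, so the marked edge is never used. Thus, apart from parking and switching $o_i$, the pair $T_i,\kappa$ behaves as a single token on the edge $z_iz_{i+1}$.

\textit{Case 3: $U_\epsilon$ is lifted, or $\tau_o$ is lifted for an ordinary occurrence $o$ of $b$.} The vacancy may now travel along $Z$, starting from the center of $U_\epsilon$ or from $h_o$. One edge of $Z$ is unavailable, because its token, $U_\epsilon$ or $\kappa_{h_o}$, sits on a leaf outside $Z$. The vacancy must therefore retrace its way along $Z$ before the lifted token can come down. Only the state of $o$, the states of the special edges, and parking can change.

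\textit{Case 4: $T_i$ is lifted.} The trail ends with $g_{o_i}\to c_{o_i}$. Hence $o_i$ is on and $d_i=1$. The vacancy travels along $Z$ with the edge $z_iz_{i+1}$ removed. If $T_i$ comes down where it started, then $b$ is unchanged, and the net use of the marked edge is zero. Otherwise the vacancy has gone around $Z$, and $b$ has changed. The marked edge of $T_i$ has then been used once, positively if $b$ went from $0$ to $1$ and negatively otherwise. Besides this, only parking and the other special edges can change.

An ordinary edge $o$ at a clause $C$ can change only while the trail ends at $c_o$. The trail has then entered the disc of $C$ through some $g_{o'}$, with $o'$ at $C$. This edge $o'$ is on both before and after the change, since $\kappa_{g_{o'}}$ is held in the trail. Validity is therefore preserved.

Consequently, every closed sequence of moves projects to a closed walk in $\Sol(\Phi)$, and its winding vector is the weight of that walk.

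\subsection*{The inclusion $L(\Phi)\subseteq L$}
Consider a valid arrangement with trivial trail and no parked token. Every passage has an edge $o'$ that is on, and then $\kappa_{g_{o'}}$ is idle. So the trail can go from the entrance of a passage to its exit, and it can reach the vertex of any face. Here and below, we shorten a directed walk to a path whenever necessary. The following operations are available.

\begin{enumerate}[\itshape i.]
\item \textit{Switch an ordinary edge $o$ whose literal is true, provided that another edge $o'$ of its clause is on.} Lead the trail to the tail side of $o'$ through as few passages as possible. This route avoids $g_o$: if the clause of $o$ is a passage, then our destination is its entrance. Continue through $g_{o'}$ and $c_{o'}$ to $c_o$, and apply Case~2 or Case~3.
\item \textit{Switch $o_i$ when $d_i=1$.} Lift $U_1$ if $b=0$, or $U_0$ if $b=1$. Bring the vacancy to $z_i$ and then to $c_{o_i}$. Switch $o_i$, and retrace the other moves.
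\item \textit{Change a variable $x$ when all occurrences of its true literal are off.} Use Case~1 if $x\neq b$. If $x=b$, use Case~4 with any $i$ for which $o_i$ is on.
\end{enumerate}

Take an edge of $\Sol(\Phi)$ from $\mathbf a$ to $\mathbf a'$ that changes $x$. Every clause has a true literal on a variable other than $x$. Starting from $X(\mathbf a)$, we can therefore turn off all occurrences of $x$, change $x$, and turn on the occurrences of its new true literal. If $x=b$, we use the token $T_i$ that corresponds to the chosen edge. We arrive at $X(\mathbf a')$, and the net use of the marked edges equals the weight of the edge. Hence every closed walk in $\Sol(\Phi)$ is realized by a closed sequence of moves.

We conclude that $L=L(\Phi)=\Z\,(2,-1,-1)$. By Theorem~\ref{Motion_THM}, the proof of Theorem~\ref{Planar_THM} is complete.

\section{From planar graphs to grids}\label{Sec_Grids}

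We will place a copy of a planar graph in the grid and multiply its cycles by fixed cycles on the unused vertices. For independence complexes, products of this kind are often detected by a single maximal face; see \cite{Jonsson_cycles}. We detect them with Theorem~\ref{Bouc_THM} instead.

\begin{lemma}\label{Thick_lemma}
Let $Y$ be a graph on $3k+1$ vertices, $k\geq2$, with two terminals $u,v$. Suppose that its vertices are partitioned into a path $P$ from $u$ to $v$ and some cherries. Let $\gamma$ be the product of these cherries. Then, over $\F_3$, the map $C(P)\to C(Y)$ given by $z\mapsto z\gamma$ can be followed by a map of $\{u,v\}$-complexes so that the composite is an equivalence.
\end{lemma}

\begin{proof}
By Theorem~\ref{Bouc_THM}, the complete graph on the vertices of $Y$ has a cocycle $\varphi$ of degree $k$, with values in $\F_3$, that is non-zero on every product of $k$ disjoint cherries. Consider the subcomplex of matchings that avoid both $u$ and $v$. Multiplication by the edge $uv$ is a null-homotopy of its inclusion. After subtracting a coboundary, we may therefore assume that $\varphi$ vanishes on this subcomplex.

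Write $\varphi=\varphi_u+\varphi_v$, where $\varphi_u$ is supported on matchings that cover $u$, and $\varphi_v$ on matchings that cover $v$. Let $K$ be the single edge $uv$, with $\partial[uv]=[u]-[v]$. Define $C(Y)\to T(K)$ by
\[
\mu\mapsto\begin{cases}
\varphi_u(\mu)[u]+\varphi_v(\mu)[v],&\text{if }|\mu|=k,\\
\varphi_u(\partial\mu)[uv],&\text{if }|\mu|=k+1,\\
0,&\text{otherwise.}
\end{cases}
\]
Since $\varphi_u(\partial\mu)=-\varphi_v(\partial\mu)$, this is a chain map, and it respects supports.

The path $P$ has $3j+1$ vertices for some $j$. By Lemma~\ref{Split_lemma}, the complex $C(P)_U$ is acyclic for $U=\emptyset$, and otherwise its homology is one-dimensional. The same holds for $T(K)_U$. For $U\neq\emptyset$, the complex $C(P)_U$ contains a product $z$ of $j$ cherries, and $\varphi(z\gamma)\neq0$. Hence the composite is an equivalence.
\end{proof}

A \textit{brick} is the boundary $8$-cycle of a $2\times4$ or $4\times2$ block of the grid, with one distinguished \textit{wall edge} $e$. The six vertices outside $e$ form two cherries, with product $\gamma$. Deleting the edge $e$ leaves a path on eight vertices, whose complex is acyclic. So $\gamma=\partial\zeta$ for a chain $\zeta$ of this path, and
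\begin{equation}\label{Brick}
e\gamma-\zeta
\end{equation}
is an integral cycle in which the coefficient of $e$ is $\gamma$.

Now let $G$ be any planar graph without isolated vertices. By splitting vertices, we may assume that its maximum degree is at most three. Draw a subdivision of $G$ in the lattice $\Z^2$, and dilate the drawing by $3$.

At every point of degree two where the drawing goes straight, attach a perpendicular unit edge, called a \textit{stub}. At a point outside $3\Z^2$, let the stub turn left as seen from the nearest point of $3\Z^2$. The free ends of the stubs are then new and distinct. Let $E$ be the resulting set of unit edges.

Replace each unit square of $\Z^2$ by a \textit{room} of $20\times20$ grid vertices, and color the rooms as a checkerboard. In a black room, rows $1$--$8$ form the \textit{half-room} of the bottom side, and rows $10$--$20$ form the half-room of the top side. We fill a black room as follows.
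\begin{enumerate}[\itshape i.]
\item Rows $9$--$12$ hold ten upright bricks, with their wall edges in row $9$.
\item If the bottom side is not in $E$, then rows $1$--$4$ and rows $5$--$8$ each hold ten upright bricks, with wall edges in rows $1$ and $5$.
\item If the bottom side $e$ is in $E$, then a path $P_e$ starts at the lower left corner, goes up to row $5$, crosses the room, and goes down to the lower right corner. Its length is $27$. Below it are nine upright bricks with wall edges in row $1$. Rows $6$--$8$ hold twenty vertical cherries.
\item Rows $13$--$20$ are filled in the mirror-image way, according to the top side.
\end{enumerate}
White rooms are filled in the transposed way. Thus each lattice edge has exactly one half-room. Let $W$ be the matching formed by all wall edges.

Delete the vertices covered by $W$. The only remaining edges between different half-rooms join ends of paths $P_e$ and $P_{e'}$. Two such ends are adjacent exactly when $e$ and $e'$ meet at a right angle.

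Let $H$ be the union of the paths $P_e$ and these connecting edges. It is a subdivision of $G$, with a pendant path of length $27$ for each stub. Modulo $3$, an edge of $G$ has become a path of length
\[
\#\{\text{turns}\}+2\,\#\{\text{stubs}\}+\text{a term depending only on the drawing at its ends}.
\]
Before dilating by $3$, we can replace a unit edge inside a straight run by the other three sides of a unit square. This exchanges four stubs for four turns and six stubs, and so adds $2$ modulo $3$. In a sufficiently enlarged drawing there is space for two such detours on every edge of $G$. We can therefore make all lengths congruent to $1$ modulo $3$. By Lemma~\ref{Split_lemma}, we then have $H_*(H)\cong H_*(G)$, up to a shift.

Let $\Gamma$ be a large planar, cylindrical or toroidal grid. Cover it by a rectangular array of rooms that contains the drawing in its interior, leaving two rectangular margins of width at least six. Each margin can be cut into strips of widths two and three, and then into cherries and bricks. We choose wall edges for these bricks arbitrarily and add them to $W$.

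Multiplication by all the cycles \eqref{Brick}, and by all the cherries outside the bricks, defines an integral chain map
\[
\iota:C(H)\to C(\Gamma).
\]
Let $\Gamma'$ be the graph obtained from $\Gamma$ by deleting the vertices covered by $W$. Taking the coefficient of $W$ is, up to sign, a chain map $\pi:C(\Gamma)\to C(\Gamma')$. The composite $\pi\iota$ multiplies by a family of cherries that partitions the vertices of $\Gamma'$ outside $H$.

The complex $C(\Gamma')$ is a product of three kinds of factors. The first kind consists of the connecting edges of $H$. The second consists of the half-rooms of the edges in $E$, and Lemma~\ref{Thick_lemma} applies to each of them. The last factor is the rest of $\Gamma'$. It is a union of connected components and is partitioned into cherries. By Theorem~\ref{Bouc_THM}, with one vertex added, it has a cocycle over $\F_3$ that is non-zero on the product of these cherries.

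Products preserve equivalences. Hence, over $\F_3$, we can follow $\pi\iota$ by a chain map so that the composite induces an isomorphism on homology. In particular, $\iota$ is injective on homology with coefficients in $\F_3$.

Suppose that $x_1,\dots,x_r$ form a basis of a direct summand $(\Z/3)^r$ of $H_*(H)$. Their images under $\iota$ are killed by $3$, and they are linearly independent in $H_*(\Gamma)/3H_*(\Gamma)$. They therefore span a direct summand. We have established the following transfer result.

\begin{theorem}\label{Transfer_THM}
Let $G$ be a planar graph such that $H_*(G)$ has a direct summand $(\Z/3)^r$. Then so does $H_*(\Gamma)$, for every planar, cylindrical or toroidal grid $\Gamma$ large enough to contain the above drawing of $G$ and its margins.
\end{theorem}

Finally, fix a graph $G$ as in Theorem~\ref{Planar_THM}, together with its drawing. There is a constant $c'>0$ such that every sufficiently large $m\times n$ grid accommodates $t\geq c'mn$ disjoint translates of this drawing. The chain complex of $t$ disjoint copies of $G$ is $C(G)^{\otimes t}$. By the K\"unneth formula, its homology has a direct summand $(\Z/3)^{2^{t-1}}$. Theorem~\ref{Transfer_THM} now gives Theorem~\ref{Main_THM}.

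\section{Outlook}\label{Sec_Outlook}

The constant $N$ in Theorem~\ref{Main_THM} is effective, but our construction makes it very large. We do not know the least number of rows for which Conjecture~\ref{GSS_conj} fails.

Our argument produces only $3$-torsion. The prime $3$ enters twice, through the ring $\Lambda$ and through Theorem~\ref{Bouc_THM}. It would be interesting to decide whether the matching complex of a planar graph can have $p$-torsion for some other prime $p$.

\end{document}
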